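# An Exact Signature of Algebraic Relaxation in Dynamic Mode Decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An accumulation of dynamic mode decomposition (DMD) eigenvalues at the imaginary axis was recently proposed, on numerical grounds, as a signature of glassy dynamics. We turn this proposal into a necessary and sufficient criterion. For the dictionary of powers, up to degree $d$, of a relaxing observable of any system, the mode lifetimes obey an exact sum rule. Their sum grows like $d^{2/\alpha}$ if and only if the relaxation is algebraic with exponent $\alpha$, and it grows like a power of $\log d$ for exponential and stretched-exponential relaxation. In the algebraic case the slow eigenvalues scale as $d^{-2/\alpha}$ and have a universal limit. We prove the same law for Fourier dictionaries on one-dimensional flows and bound the error caused by a finite record. Two solvable examples show that accumulation alone can mislead in either direction.

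---

Slow, non-exponential relaxation is the dynamical hallmark of a glass. Daido reported it in frustrated oscillator networks [1], where it remains hard to establish from simulations [2].

Nicolaou, Cho, Zhang, Kutz and Brunton [3] proposed detecting it with DMD [4,5], a data-driven approximation of the Koopman operator. They observed that decaying DMD modes accumulate at the imaginary axis when the relaxation is algebraic, and they built an order parameter on this observation. Their evidence about DMD is numerical. It leaves open whether the gap must close, how fast it closes, and whether the eigenvalues determine the relaxation law.

To our knowledge, existing theory does not answer these questions. It provides subsequential convergence of eigenvalues [6] and residual bounds [7]. Sharper results concern expanding maps [8], eigenvalues generated by the linearization at an equilibrium [9], and exponentially stable equilibria [10]. What a finite Koopman model can identify has recently been studied for measure-preserving systems [11].

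In this Letter we answer all three questions for dictionaries built from one relaxing observable, in a system of any dimension. We then solve the minimal example of Ref. [3] with its original dictionary and initial conditions, and apply the theory to coupled oscillators. The proofs are in the Supplemental Material. They draw on Müntz–Legendre polynomials [12], trace identities for dissipative operators [13], and Lubinsky's localization of reproducing kernels [14].

**Dynamic mode decomposition.** Let $V$ be the real span of a dictionary, observed along finitely many trajectories $\mathbf x^i(t)$, $0\le t\le T$. For $p,q\in V$ define

$$G(p,q)=\sum_i\int_0^T p\,q\,dt,\qquad B(p,q)=-\sum_i\int_0^T\dot p\,q\,dt. \tag{1}$$

As the sampling step tends to zero, the continuous-time eigenvalues of extended DMD tend to the roots of $\det(B+\mu G)=0$ [15]. We work in this limit, with $T=\infty$ unless stated otherwise.

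Order the roots so that $|\mu_1|\le|\mu_2|\le\cdots$. The gap to the imaginary axis is then at most $|\mu_1|$. We define the lifetimes and the *total lifetime* by

$$\tau_j=-1/\mu_j,\qquad S=\sum_j\tau_j .$$

**Theorem 1 (sum rule).** *Suppose that every $p\in V$ tends to zero along the trajectories, and that $G$ and $B$ are finite and nonsingular. Define $u_i\in V$ by $B(p,u_i)=p(\mathbf x^i(0))$ for all $p\in V$. Then*

$$S=\tfrac12\sum_iG(u_i,u_i). \tag{2}$$

**A signature for arbitrary relaxation.** Let $r(t)\in[0,1]$ be a locally Lipschitz signal measured along one trajectory. Assume that $r(0)=1$, that $r(t)\to0$, and that $\int_0^\infty r^{2k}dt<\infty$ for some integer $k\ge1$. The signal need not be monotone or obey a closed equation. We use the dictionary $\{r^k,\dots,r^d\}$ and write $S_d$ for its total lifetime.

We describe the relaxation law by the time spent above each level,

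$$M(x)=\big|\{t:r(t)>x\}\big|.$$

For a strictly decreasing signal, $M$ is the inverse function of $r$. The power law $r\sim(t/t_0)^{-\alpha}$ gives $M(x)\sim t_0x^{-1/\alpha}$. Below, $\asymp$ means that a ratio stays between positive constants as $d\to\infty$ or $x\to0$.

**Theorem 2 (the signature).** *There is an explicit polynomial $u_d$, depending only on $d$ and $k$, such that*

$$S_d=\frac12\int_0^\infty u_d(r(t))^2\,dt. \tag{3}$$

*For $k=1$ it is $u_d(x)=1-P_d(1-2x)$, with $P_d$ the Legendre polynomial. For all $\alpha,\beta,t_0>0$,*

$$S_d\asymp d^{2/\alpha}\iff M(x)\asymp x^{-1/\alpha}, \tag{4}$$

$$S_d\sim\tfrac12t_0(2\log d)^{1/\beta}\iff M(x)\sim t_0\big(\log\tfrac1x\big)^{1/\beta}. \tag{5}$$

Equation (5) covers $r=e^{-(t/t_0)^\beta}$. The eigenvalues alone therefore distinguish algebraic, stretched-exponential and exponential relaxation, and they determine the exponent in each case.

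We next describe the individual eigenvalues. With $J_n$ the Bessel function, put

$$U(X)=\int_0^{2\sqrt X}J_{2k-1}(s)\,ds,\qquad L_\infty(X,Y)=\int_0^1U(aX)\,\partial_aU(aY)\,da,$$

$$D_{\alpha,k}(z)=\sum_{n\ge0}\frac{z^n}{n!}\int_{(0,\infty)^n}\det[L_\infty(X_i,X_j)]\prod_{i=1}^n\frac{dX_i}{\alpha X_i^{1+1/\alpha}}. \tag{6}$$

**Theorem 3 (gap closure).** *If $M(x)\asymp x^{-1/\alpha}$, then $|\mu_j|\asymp d^{-2/\alpha}$ for every fixed $j$. If $M(x)\sim t_0x^{-1/\alpha}$, then, locally uniformly in $z\in\mathbb C$,*

$$\prod_j\Big(1+\frac{z\,\tau_j}{t_0d^{2/\alpha}}\Big)\longrightarrow D_{\alpha,k}(z). \tag{7}$$

*The limit is entire, with positive Taylor coefficients and infinitely many zeros. In particular, the numbers $t_0d^{2/\alpha}\mu_j$ converge to these zeros, and $S_d\sim D_{\alpha,k}'(0)\,t_0d^{2/\alpha}$.*

This yields an order parameter with a known value:

$$\chi=\lim_{d\to\infty}\log_4\frac{S_{2d}}{S_d}=\begin{cases}1/\alpha,&M(x)\sim t_0x^{-1/\alpha},\\ 0,&\text{for the laws in Eq. (5).}\end{cases} \tag{8}$$

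Adding further observables cannot hide the growth of $S$.

**Corollary.** *Suppose that $r\ge c(1+t)^{-\alpha}$ and $|\dot r|\le Cr/(1+t)$. Every dictionary on this trajectory that satisfies the hypotheses of Theorem 1 and contains $r^k,\dots,r^d$ has $S\ge c'd^{2/\alpha}$ for large $d$. The constant $c'>0$ does not depend on the dictionary.*

Accumulation of eigenvalues, by contrast, does not imply algebraic relaxation. Consider $\dot y=-y$ with $y(0)=e$, read by a saturating sensor $r=\min(1,y)$. The relaxation is exponential, yet the eigenvalues accumulate at every point of the imaginary axis (Sec. S1E). Equation (5) gives $S_d\sim\log d$ and classifies this case correctly.

**Gap closure in the minimal example.** Reference [3] applies a Fourier dictionary to five trajectories of $\dot\theta=-\sin^\zeta\theta$. More generally, let

$$\dot\theta=-f(\theta),\qquad f(\theta)\sim\theta^\zeta\quad(\theta\to0^+), \tag{9}$$

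where $\zeta\ge1$ is an integer and $f$ is Lipschitz and positive on $(0,\theta_*]$, with $\theta_*<\pi$. Take finitely many initial conditions in $(0,\theta_*]$, the largest being $\theta_*$, and the dictionary $e^{\imath j\theta}$, $|j|\le d$.

Put $k=\lfloor(\zeta+1)/2\rfloor$. As $T\to\infty$, a set of $k$ eigenvalues, including that of the constant, tends to zero (Lemma 1). Let $\mu_j$ denote the limits of the others.

**Theorem 4.** *If $\zeta=1$, then $S_d=O(\log d)$ and $|\mu_1|\ge c/\log d$ for large $d$. If $\zeta\ge2$, then Eq. (7) holds with $\alpha=1/(\zeta-1)$ and $t_0=\alpha\cot^{\zeta-1}(\theta_*/4)$. For $\zeta=3$ the limiting spectrum is real, and*

$$S_d\sim\frac{d^4}{36}\cot^2\frac{\theta_*}{4},\qquad \mu_1\sim-\frac{g_0}{d^4}\tan^2\frac{\theta_*}{4},\qquad 39.8<g_0<40.1. \tag{10}$$

The initial conditions of Ref. [3] have $\theta_*=\pi/2$. For them, $-d^4\mu_1$ converges to a constant between $6.8$ and $6.9$.

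**Relaxation of coupled oscillators.** For $N$ phase oscillators with any coupling, including the oscillator glass of Refs. [1–3], take the overlap with the initial state,

$$r(t)=\Big|\frac1N\sum_{n=1}^Ne^{\imath[\theta_n(t)-\theta_n(0)]}\Big|.$$

It lies in $[0,1]$, starts at $1$, and equals the Kuramoto order parameter for a synchronized start. At finite $N$ it reaches a noise floor, so we need a statement about finite records.

**Theorem 5.** *There are constants $c,C>0$, depending only on $k$, with the following property. If $r:[0,T]\to[0,1]$ is Lipschitz, $r(0)=1$ and $d^2r(T)\le c$, then the total lifetime computed on $[0,T]$ satisfies*

$$\Big|S_d-\frac12\int_0^Tu_d(r)^2dt\Big|\le C\,[d^2r(T)]^{2k}\int_0^T\min(1,d^2r)^{2k}dt. \tag{11}$$

For $k=1$ and $r(T)=O(N^{-1/2})$, the prefactor on the right is $O(d^4/N)$.

Uncoupled oscillators provide an exact test as $N\to\infty$ (Sec. S3B):

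| Natural frequencies | $r(t)$ | Total lifetime |
|---|---|---|
| Standard normal | $e^{-t^2/2}$ | $S_d\sim\sqrt{\log d}$ |
| Standard Lorentzian | $e^{-t}$ | $S_d=\sum_{j\le d}1/j$ |
| Uniform on $[-1,1]$ | $\lvert\sin t\rvert/t$ | $S_d\sim2d^2/\pi$ |

In all three cases the Fourier functions of the phases used in Ref. [3] are exact Koopman eigenfunctions with imaginary eigenvalues. A test based on decaying modes among them misses the algebraic relaxation in the last row, whereas Eq. (8) gives $\chi=1$.

**Discussion.** The accumulation observed in Ref. [3] follows a universal law, and the total lifetime turns it into a criterion that works in both directions.

Our results concern densely sampled data without residual filtering or rank truncation. For general multivariate dictionaries we have proved only the sum rule and the lower bound of the Corollary. We do not decide whether Daido's model relaxes algebraically as $N\to\infty$. Theorem 2 restates that question in terms of DMD eigenvalues, and Theorem 5 controls the sum rule on a finite simulation.

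---

# Supplemental Material

Throughout, $\kappa=1/\alpha$, and $c,C$ denote positive constants independent of $d$.

We use the following facts about a trace-class operator $A$ [13]. The function $\det(1+zA)$ equals $\prod(1+z\lambda)$ over the eigenvalues of $A$. It is bounded by $e^{|z|\|A\|_1}$, and it is uniformly continuous in $A$ on trace-norm bounded sets.

## S1. DMD analysis of a relaxing signal

### A. The sum rule and the long-time limit

*Proof of Theorem 1.* Define $L:V\to V$ by $B(Lp,q)=G(p,q)$. Its eigenvalues are the $\tau_j$. Integration by parts gives

$$B(p,q)+B(q,p)=\sum_ip(\mathbf x^i(0))\,q(\mathbf x^i(0)). \tag{S1}$$

For a $G$-orthonormal basis $e_a$,

$$\operatorname{tr}L=\sum_aG(e_a,Le_a)=\sum_aB(Le_a,Le_a)=\tfrac12\sum_{i,a}(Le_a)(\mathbf x^i(0))^2 .$$

Since $(Le_a)(\mathbf x^i(0))=B(Le_a,u_i)=G(e_a,u_i)$, Parseval's identity gives Eq. (2). ∎

**Lemma 1.** *Let $V'$ be a dictionary space on which $G$ is positive definite for some $T$ and $B$ converges as $T\to\infty$. Let $V$ be its subspace of observables that are square integrable along the trajectories. As $T\to\infty$, a set of $\dim V'-\dim V$ eigenvalues tends to zero, and the others tend to those of $V$ at $T=\infty$.*

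*Proof.* Write $G_T$ for the form on $[0,T]$. Let $w_T$ be a $G_T$-unit vector orthogonal to $V$. Its coefficients are bounded because $G_T$ increases with $T$.

Any limit point $w$ satisfies $G_{T'}(w,w)\le1$ for all $T'$, so $w\in V$. In the identity $G_T(w_T,w)=0$, times beyond $T'$ contribute at most the $L^2$ norm of the tail of $w$. Letting $T\to\infty$ and then $T'\to\infty$ gives $w=0$.

Thus, in orthonormal bases adapted to $V\oplus V^\perp$, the matrix of $B$ tends to $B|_V\oplus0$. ∎

### B. The power dictionary

Let $\mathcal P_d=\operatorname{span}(x^k,\dots,x^d)\subset L^2((0,1),dx/x)$. The operator $\vartheta=x\partial_x$ is invertible on $\mathcal P_d$. Let $m$ be the measure on $(0,1]$ with $m((x,1])=M(x)$. The chain rule, which does not require $r$ to be monotone, gives

$$B(p,q)=\int_0^1(\vartheta p)\,q\,\frac{dx}x,\qquad G(p,q)=\int pq\,dm. \tag{S2}$$

The form $B$ is therefore the same for every signal. So is the polynomial $u=u_d$ of Theorem 1, and Eq. (3) follows. Write $X=d^2x$ and $\omega(x)=\min(1,X)^k$.

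**Lemma 2.** *We have*

$$u(x)=\sum_{j=k}^d\frac{(-1)^{j-k}}{j\,(j-k)!\,(j+k-1)!}\,\frac{(d+j)!}{(d-j)!}\,x^j. \tag{S3}$$

*Moreover $u(X/d^2)\to U(X)$ locally uniformly in $\mathbb C$, and $|\vartheta^iu|\le CX^k$ for $X\le1$ and $i=0,1,2$. With $\sigma=d\sqrt{x(1-x)}$,*

$$|1-u|\le C(1+\sigma)^{-1/2},\qquad \sqrt{x(1-x)}\,|u'|\le Cd\,(1+\sigma)^{-1/2}. \tag{S4}$$

*In particular $|u|\le C\omega$, and $U$ is bounded on $(0,\infty)$ with $U(\infty)=1$.*

*Proof.* The rational function $\int_0^1(1-u)x^{s-1}dx$ vanishes at infinity and, by the definition of $u$, at $s=k,\dots,d$. Its poles are simple and lie among $0,-k,\dots,-d$, with residue $1$ at $0$. It therefore equals

$$\frac1s\prod_{j=k}^d\frac{j-s}{j+s}.$$

Its residues give (S3). The limit and the bounds for $X\le1$ follow because $(d+j)!/(d-j)!$ is at most $(d+\frac12)^{2j}$ and is asymptotic to $d^{2j}$.

Comparing coefficients with those of the Jacobi polynomials gives

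$$u'=(d+k)\,x^{k-1}P^{(2k-1,1)}_{d-k}(1-2x),$$

$$1-u=P_d(1-2x)+2\sum_{i=1}^{k-1}x^iP^{(2i,0)}_{d-i}(1-2x).$$

For fixed $a,b\ge0$, Theorem 7.32.2 of Ref. [16] gives

$$|P_n^{(a,b)}(1-2x)|\le Cn^{-1/2}x^{-a/2-1/4}(1-x)^{-b/2-1/4}.$$

It also gives the bounds $Cn^a$ on $[0,\frac12]$ and $Cn^b$ on $[\frac12,1]$. The displayed bound proves (S4) for $\sigma\ge1$, and the other two prove it for $\sigma\le1$. ∎

**Lemma 3.** *Let $K$ be the reproducing kernel of $\mathcal P_d$. Then $(Lp)(x)=\int L(x,y)p(y)\,dm(y)$, where*

$$L(x,y)=\int_0^1u(ax)\,\partial_au(ay)\,da,\qquad \vartheta_xL=K. \tag{S5}$$

*Proof.* By (S2), the kernel of $L$ is $\vartheta_x^{-1}K$. Hence $L_y=L(\cdot,y)$ satisfies $B(L_y,q)=q(y)$, and in particular $L_y(1)=B(L_y,u)=u(y)$.

Applying (S1) to $L_x$ and $L_y$ gives $L(x,y)+L(y,x)=u(x)u(y)$. Apply $\vartheta_y$ and use the symmetry of $K$ to obtain

$$(\vartheta_x+\vartheta_y)L(x,y)=u(x)\,\vartheta u(y).$$

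Integration along the ray from $(0,0)$ to $(x,y)$ proves (S5). ∎

### C. Proof of Theorem 2

Put

$$\Omega(x)=\int_0^\infty\min(1,r/x)^{2k}dt=2k\int_0^1M(sx)s^{2k-1}ds.$$

Dominated convergence gives $\Omega(x)=o(x^{-2k})$. By Eq. (3) and Lemma 2, $S_d\le C\,\Omega(d^{-2})$. For large fixed $R$ and large $d$, they also give

$$2S_d\ge(1-CR^{-1/4})\big[M(R/d^2)-M(\tfrac12)\big], \tag{S6}$$

$$2S_d\le(1+CR^{-1/4})M(R/d^2)+C\,m(I_d)+CR^{-2k}\,\Omega\big(\tfrac1{Rd^2}\big)+CM(\tfrac12). \tag{S7}$$

Here $I_d=(1/(Rd^2),R/d^2]$, and $C$ does not depend on $R$.

*Proof of Eq. (4).* Suppose that $M\asymp x^{-\kappa}$. Integrability of $r^{2k}$ forces $\kappa<2k$, so $\Omega\asymp x^{-\kappa}$. Together with (S6), this gives $S_d\asymp d^{2\kappa}$.

Conversely, suppose that $S_d\asymp d^{2\kappa}$. By monotonicity of $M$ and $\Omega$, we have $M\le Cx^{-\kappa}$ and $\Omega\ge cx^{-\kappa}$. The second bound forces $\kappa<2k$. Splitting the integral for $\Omega$ at $s_0$ gives

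$$cx^{-\kappa}\le Cs_0^{2k-\kappa}x^{-\kappa}+M(s_0x).$$

A small fixed $s_0$ yields the lower bound on $M$.

*Proof of Eq. (5).* Let $\ell(x)=t_0(\log\frac1x)^{1/\beta}$, so that $\ell(cx)\sim\ell(x)$. Either side of Eq. (5) implies $\limsup M/\ell\le1$; for the left side this follows from (S6). Hence $\Omega\le(1+o(1))\ell$.

If $M\sim\ell$, then $m(I_d)=o(\ell(d^{-2}))$. Letting $d\to\infty$ and then $R\to\infty$ in (S6) and (S7) gives $2S_d\sim\ell(d^{-2})$.

Conversely, suppose that $2S_d\sim\ell(d^{-2})$, and fix integers $R$ and $J$. For small $x$ put

$$d_j=R^j\lfloor x^{-1/2}R^{-J-1}\rfloor,\qquad 1\le j\le J.$$

The intervals $I_{d_j}$ are disjoint and lie above $x$, so one of them has mass at most $M(x)/J$. Applying (S7) at that $d_j$ gives

$$1\le(1+CR^{-1/4}+C/J)\liminf_{x\to0}\frac{M(x)}{\ell(x)}+CR^{-2k}.$$

Letting $R,J\to\infty$ finishes the proof. ∎

### D. Proof of Theorem 3

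We transfer the problem to a Hilbert space that does not depend on $d$. Choose $s\in(\frac12,1)$ and $\delta$ with $s-\frac12<\delta<\kappa$. Let $H$ consist of the series $F(b)=\sum_{j\ge0}\hat F_j\cos jb$, with $\|F\|^2=\sum(1+j)^{2s}\hat F_j^2$. Put

$$F_x(b)=u\big(x\sin^2(b/2)\big).$$

**Lemma 4.** *There is a bounded operator $\mathsf B$ on $H$, independent of $d$, such that $L(x,y)=\langle F_x,\mathsf BF_y\rangle$. Moreover $\|F_x\|^2\le C\min(X^{2k},X^\delta)$.*

*Proof.* By (S5), $L(x,y)=\int_0^\pi F_xF_y'\,db$. In the normalized cosine basis this form has zero diagonal, and its other entries are bounded by

$$\frac{2j}{|i-j|\,(1+i)^s(1+j)^s}.$$

Outside the band $j/2<i<2j$, these entries are square summable. Inside it, the row and column sums are $O(j^{1-2s}\log2j)$, so Schur's test applies. The form is therefore bounded.

For $X\le1$ the norm estimate follows from Lemma 2. For $X\ge1$ put $y=x\sin^2(b/2)$. Then

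$$y(1-y)\ge\tfrac14x\sin^2b,\qquad |\partial_by|\le\sqrt x\sqrt{y(1-y)}.$$

By (S4),

$$\int_0^\pi(1-F_x)^2db\le CX^{-1/2}\log2X,\qquad \int_0^\pi(F_x')^2db\le CX^{1/2}\log2X.$$

Hölder's inequality for the cosine coefficients gives $\|1-F_x\|^2\le CX^{s-1/2}\log2X$. ∎

Let $\Gamma_d=\int F_x\otimes F_x\,dm(x)$. The $n$th powers of $L$ and of $\mathsf B\Gamma_d$ both have trace $\int\prod_iL(x_i,x_{i+1})\,dm^n$, with cyclic indices. Hence

$$\prod_j(1+z\tau_j)=\det(1+z\mathsf B\Gamma_d).$$

*Convergence.* Suppose that $M\asymp x^{-\kappa}$, so that $\kappa<2k$. Let $m_d$ be the image of $d^{-2\kappa}m$ under $x\mapsto X$. Every sequence of degrees has a subsequence along which $m_d$ converges vaguely on $(0,\infty)$ to a measure $m_\infty$ with tails comparable to $X^{-\kappa}$.

By Lemma 2, $F_{X/d^2}$ converges in $H$ to $U(X\sin^2(b/2))$, locally uniformly in $X$. By Lemma 4, the regions $X<\eta$ and $X>1/\eta$ contribute at most $C(\eta^{2k-\kappa}+\eta^{\kappa-\delta})$ to $d^{-2\kappa}\Gamma_d$ in trace norm. Thus $d^{-2\kappa}\Gamma_d$ converges in trace norm. Consequently $\prod_j(1+zd^{-2\kappa}\tau_j)$ converges locally uniformly to

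$$D(z)=\sum_n\frac{z^n}{n!}\int\det[L_\infty(X_i,X_j)]\,dm_\infty^n .$$

*The limit has infinitely many zeros.* Since $L_\infty(X,Y)+L_\infty(Y,X)=U(X)U(Y)$, each matrix in this series has positive semidefinite symmetric part. Its determinant is therefore nonnegative.

As $Y\to\infty$ with $X$ fixed, dominated convergence gives $L_\infty(Y,X)\to U(X)$. Hence $L_\infty(X,Y)\to0$, while $L_\infty(Y,Y)\to\frac12$. Appending a sufficiently distant point thus keeps a positive determinant positive.

The support of $m_\infty$ is unbounded, so by induction and continuity every coefficient of $D$ is positive. Being a product $\prod(1+z\lambda)$ that is not a polynomial, $D$ has infinitely many zeros.

*Conclusion.* By Hurwitz's theorem, $d^{2\kappa}|\mu_j|$ has a finite positive limit along the subsequence. The original sequence was arbitrary, so $|\mu_j|\asymp d^{-2\kappa}$. If $M\sim t_0x^{-\kappa}$, then $dm_\infty=t_0\kappa X^{-\kappa-1}dX$ for every subsequence, which proves Eq. (7). ∎

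### E. Larger dictionaries and the saturating sensor

*Proof of the Corollary.* Theorem 1 and the Cauchy–Schwarz inequality give, for $p\in V$,

$$S\ge\frac{p(\mathbf x(0))^2}{2\int\dot p^2dt}.$$

Choose an integer $l$ with $\alpha(l-1)\ge1$, and put $n=\lfloor d/(kl)\rfloor$. With $\mathrm T_n$ the Chebyshev polynomial, take

$$\Phi(x)=\frac{1-\mathrm T_n(1-2x)}{2n^2x},\qquad p=(1-\Phi^l)^k\in\mathcal P_d.$$

We have $0\le\Phi\le\min(1,1/(n^2x))$ and $|\vartheta\Phi|\le2$. Therefore $p(1)\to1$ and $|\vartheta p|\le C\Phi^{l-1}$. The assumptions on $r$ give $|\dot p|\le C\min(d^{-2/\alpha},1/t)$, so $\int\dot p^2dt\le Cd^{-2/\alpha}$. ∎

*The saturating sensor.* Take $k=1$ and $v=K(\cdot,1)$. On $\mathcal P_d$, the forms $B$ and $G$ are represented by $\vartheta$ and $1+v\otimes v$. Equation (S1) reads $\vartheta+\vartheta^*=v\otimes v$.

The quantity $\det(\vartheta+\mu+a\,v\otimes v)$ is affine in $a$. It equals $\prod_{j\le d}(\mu+j)$ at $a=0$ and $\prod_{j\le d}(\mu-j)$ at $a=-1$. Setting $a=\mu$ shows that every solution of

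$$h_d(\mu):=\frac{\mu}{1+\mu}\prod_{j=1}^d\frac{\mu-j}{\mu+j}=1$$

is an eigenvalue.

Take a small disc about a nonzero imaginary point. There $h_d$ is analytic and has no zeros. It tends to $0$ where $\operatorname{Re}\mu>0$ and to $\infty$ where $\operatorname{Re}\mu<0$, so no subsequence is a normal family. By Montel's theorem, $h_d$ takes the value $1$ in the disc for all large $d$. Hence the eigenvalues accumulate at every point of the imaginary axis.

## S2. Details in the minimal example

Let $\nu(\theta)$ count the initial conditions that are at least $\theta$. Then

$$B(p,q)=\int_0^{\theta_*}p'q\,\nu\,d\theta,\qquad G(p,q)=\int pq\,dm,\qquad dm=\frac{\nu\,d\theta}{f}.$$

The square-integrable observables form the space $V_d$ of trigonometric polynomials of degree at most $d$ that vanish to order $k$ at $0$. By Lemma 1, we may restrict to $V_d$. Set

$$\phi=\theta-\frac{\theta_*}2,\quad \xi=\frac{\sin(\phi/2)}{\sin(\theta_*/4)},\quad x=\frac{1+\xi}2,\quad X=4d^2x,\quad g=\frac{\sin(\theta/2)}{\cos(\phi/2)}.$$

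The arc $[0,\theta_*]$ corresponds to $x\in[0,1]$, and $X\sim d^2\cot(\theta_*/4)\,\theta$ as $\theta\to0$. We use the inner product

$$\langle p,q\rangle=\int_0^{\theta_*}pq\,\frac{\nu\,d\theta}g=\int_0^1pq\,h(x)\frac{dx}x .$$

The weight $h$ lies between positive constants and is continuous at $0$, with $h(0)=\nu(0)/g'(0)$.

### A. Local limit of the Fourier dictionary

**Lemma 5.** *The reproducing kernel $K_V$ of $V_d$ satisfies $K_V(\theta,\theta)\le CX^{1/2}(1-x)^{-1/2}$ on the arc, and $K_V(\theta,\theta)\le CX^{2k}$ for $X\le1$. At fixed rescaled points $X,Y$,*

$$h(0)K_V\to X\partial_XL_\infty(X,Y).$$

*Proof.* For $\mathcal P_n$ with $n\sim2d$ and $h\equiv1$, these statements follow from Lemmas 2 and 3, because $K(x,x)=\int_0^xy\,u'(y)^2dy$. We transfer them to $V_d$.

A trigonometric polynomial of degree $d$ has the form

$$E(\xi)+\cos(\phi/2)\,O(\xi), \tag{S8}$$

where $E$ is an even polynomial and $O$ is an odd polynomial, both of degree at most $2d$. The inequalities of Markov and Videnskii [12] state that $\sup|p'|\le Cd^2\sup|p|$ on a fixed interval or proper arc. They bound the suprema of $p$, $E$ and $O$ on the arc by $Cd^C\|p\|$.

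The functions $\cos(\phi/2)^{\pm1}$ are even and analytic in $\xi$ near $[-1,1]$. They can therefore be approximated by even polynomials of degree at most $\sqrt d$, with error at most $Ce^{-c\sqrt d}(1-\xi^2)^k$.

Put $n_\pm=2d\pm\lceil2\sqrt d\rceil$. It follows that every unit vector of $V_d$ is uniformly within $o(1)x^k$ of an element of $\mathcal P_{n_+}$. Likewise, every unit vector of $\mathcal P_{n_-}$ is within $o(1)x^k$ of an element of $V_d$. The first statement gives the diagonal bounds.

For the limit, let $y=Y/(4d^2)$, and let $K^\pm_y$ be the kernel functions of $\mathcal P_{n_\pm}$ for $h\equiv1$. Their squared distance is $K^+(y,y)-K^-(y,y)$, which tends to zero.

The polynomial $(1-x)^{\lfloor\sqrt d\rfloor}K_y^-$ lies in $\mathcal P_{n_+}$ and has asymptotically the same value at $y$ as $K_y^-$. By the Cauchy–Schwarz inequality against $K_y^+$, its norm is asymptotically at least that of $K_y^-$. Hence $K_y^-$ concentrates at $x=0$, and $\|(h-h(0))K^-_y\|\to0$.

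Consequently $h(0)p(y)=\langle p,K^-_y\rangle+o(1)$, uniformly over unit vectors $p\in V_d$. Thus $h(0)K_V(\cdot,y)$ differs by $o(1)$ in norm from the approximant of $K_y^-$ in $V_d$. The diagonal bound turns this into pointwise convergence. ∎

### B. Asymptotic invariance

The space $V_d$ is not invariant under $g\partial_\theta$, but it is nearly so. Let $\mathcal U$ consist of the trigonometric polynomials of degree at most $d$ that vanish to order $k-1$ at $0$. Put $\tilde V=g\,\mathcal U$ and $\bar\theta=\pi+\theta_*/2$. Both

$$V_d=g\,\{v\in\mathcal U:v(\bar\theta)=0\}\quad\text{and}\quad W:=g\,\partial_\theta V_d=g\,\Big\{v\in\mathcal U:\int_0^{2\pi}v=0\Big\}$$

are hyperplanes in $\tilde V$. Since $\cos^2(\phi/2)\,\tilde V\subset V_{d+1}$, the diagonal bounds of Lemma 5 also hold on $\tilde V$.

**Lemma 6.** *The angle between $W$ and $V_d$ tends to zero as $d\to\infty$.*

*Proof.* Let $e_\gamma\in\tilde V$ represent the functional $gv\mapsto v(\gamma)$. The normals of the two hyperplanes are $e_{\bar\theta}$ and $\int_0^{2\pi}e_\gamma\,d\gamma$.

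Fix a small $\eta>0$. If $|\gamma-\bar\theta|\le\eta$, multiplication by

$$\frac{\sin((\bar\theta-\theta)/2)}{\sin((\gamma-\theta)/2)}$$

maps $e_\gamma^\perp$ onto $e_{\bar\theta}^\perp$. This multiplier is $1+O(\eta)$ on the arc. The unit vector $e_\gamma/\|e_\gamma\|$ is continuous in $\gamma$, so it lies within $O(\eta)$ of $e_{\bar\theta}/\|e_{\bar\theta}\|$, uniformly in $d$.

The decomposition (S8), the supremum bound after it, and the extremal property of Chebyshev polynomials give

$$\|e_\gamma\|\le Cd^C\,\mathrm T_{2d}\big(\max(1,|\xi(\gamma)|)\big).$$

Testing with $v=\sin^{2k}(\theta/2)\,\mathrm T_{2d-2k}(\xi)$ gives $\|e_\gamma\|\ge c\,\mathrm T_{2d-2k}(\xi(\gamma))$ near $\bar\theta$.

On $[0,2\pi]$, the function $|\xi|$ has its only maximum at $\bar\theta$, where it exceeds $1$. The range $|\gamma-\bar\theta|>\eta$ therefore contributes an exponentially small fraction of $\int\|e_\gamma\|d\gamma$. The angle is thus $O(\eta)+o(1)$, and $\eta$ is arbitrary. ∎

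### C. Proof of Theorem 4

Let $\Pi$ be the orthogonal projection of $\tilde V$ onto $V_d$, and let $\Pi'$ be the projection onto $W$ along $V_d^\perp$. By Lemma 6, $\Pi'$ exists for large $d$ and $\|\Pi'-\Pi\|\to0$.

Let $a_\theta,b_\theta\in\tilde V$ represent the functionals $w\mapsto w(\theta)$ and $w\mapsto\int_0^\theta w/g$. Define

$$\mathcal Rw=\int a_\theta\,\langle b_\theta,w\rangle\,dm(\theta).$$

If $w=gp'$, then $B(p,q)=\langle w,q\rangle$ and $G(p,q)=\langle\mathcal Rw,q\rangle$. Hence $B$ is nonsingular for large $d$, and the lifetimes are the nonzero eigenvalues of $\Pi'\mathcal R$.

For $X\le1$, Lemma 5 gives $\|a_\theta\|+\|b_\theta\|\le CX^k$. For $X\ge1$, Lemma 5 and the Cauchy–Schwarz inequality give

$$\|a_\theta\|\le CX^{1/4}(1-x)^{-1/4},\qquad\|b_\theta\|\le C\sqrt{\log2X}. \tag{S9}$$

*The case $\zeta\ge2$.* Here $\kappa=\zeta-1$ satisfies $1\le\kappa<2k$. The preceding bounds give

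$$\|\mathcal R\|_1\le\int\|a_\theta\|\|b_\theta\|\,dm\le Cd^{2\kappa}.$$

They also show that the regions $X<\eta$ and $X>1/\eta$ contribute a vanishing fraction of $d^{2\kappa}$ as $\eta\to0$. We may therefore replace $\Pi'$ by $\Pi$ in the rescaled determinant, and compute traces on compact ranges of $X$.

The trace of $(\Pi\mathcal R)^n$ is the cyclic $n$-fold integral, against $dm$, of the kernel

$$\langle b_\theta,\Pi a_{\theta'}\rangle=\int_0^\theta\frac{K_V(\gamma,\theta')}{g(\gamma)}\,d\gamma.$$

By Lemma 5, this kernel tends to $L_\infty(X,X')/\nu(0)$. On the same scale,

$$dm=(1+o(1))\,\nu(0)\,t_0d^{2\kappa}\,\kappa X^{-\kappa-1}dX.$$

All rescaled traces, and hence all Taylor coefficients, converge to those belonging to $D_{\alpha,k}$. The trace-norm bound makes the convergence locally uniform. This proves Eq. (7).

*The case $\zeta=1$.* Now $f\asymp g$ on the arc, so $G$ is equivalent to the inner product. By (S9),

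$$\|\mathcal R\|\le C\Big(\int\|b_\theta\|^2dm\Big)^{1/2}\le C\log d.$$

This gives $|\mu_1|\ge c/\log d$.

If $\theta_i$ is an initial condition, then $\langle w,u_i\rangle=\langle w,b_{\theta_i}\rangle$ for all $w\in W$. Lemma 6 gives $\|u_i\|\le2\|b_{\theta_i}\|\le C\sqrt{\log d}$. Theorem 1 then gives $S_d=O(\log d)$.

*The constants for $\zeta=3$.* In units of $d^4\cot^2(\theta_*/4)$, the lifetimes converge to the eigenvalues of $L_\infty$ on $L^2(X^{-3}dX)$, with $k=2$. Put $\psi=\vartheta U=\sqrt XJ_3(2\sqrt X)$. Then

$$L_\infty(X,Y)=\int_0^1U(aX)\psi(aY)\frac{da}a$$

is a product of two Hilbert–Schmidt operators. Reversing the factors preserves the nonzero spectrum. It gives the following kernel on $L^2((0,1),da/a)$:

$$\mathcal K(a,b)=\int_0^bQ(a,s)\frac{ds}s,\qquad Q(a,b)=\int_0^\infty\psi(aX)\psi(bX)\frac{dX}{X^3}.$$

The Weber–Schafheitlin integral [17] gives, for $b\le a$,

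$$Q(a,b)=\frac{b^2}6\Big(1-\frac b{2a}\Big)=\frac1{ab}\int_0^\infty(a-s)_+(b-s)_+\,s\,ds. \tag{S10}$$

For $0<t\le1$ it follows that

$$\mathcal K(a,at)=\frac{a^2t^2}{36}(3-t),\qquad \mathcal K(at,a)=\frac{a^2t^2}{36}(3t-1-6\log t).$$

Therefore $\operatorname{tr}\mathcal K=1/36$, and

$$\frac{\operatorname{tr}\mathcal K^2}{(\operatorname{tr}\mathcal K)^2}=\frac12\int_0^1t^3(3-t)(3t-1-6\log t)\,dt=\frac{327}{400}.$$

By (S10), $\mathcal K$ is a composition of the kernels $\mathbf 1_{s<a}$ and $\mathbf 1_{s>a}$ with positive weights. By the Cauchy–Binet formula, all its minors at ordered points are nonnegative. Matrices with this property have nonnegative eigenvalues [18].

The kernel $\mathcal K(a,b)/\sqrt{ab}$ is continuous on $[0,1]^2$, so its Fredholm determinant is the limit of those of its discretizations. By Hurwitz's theorem, the eigenvalues of $\mathcal K$ are nonnegative.

Write the largest eigenvalue as $\lambda/36$. The two traces imply

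$$\lambda\ge\frac{327}{400},\qquad \lambda^2\le\frac{327}{400}\le\lambda^2+(1-\lambda)^2 .$$

Thus $0.8984<\lambda<0.9042$, and $g_0=36/\lambda$ satisfies Eq. (10). ∎

## S3. Details for coupled oscillators

### A. Proof of Theorem 5

We return to the notation of Sec. S1B and put $\rho=r(T)$. On the finite record,

$$B(p,q)=\int_\rho^1p'q\,dx=\langle(1-\mathcal E)\vartheta p,q\rangle,$$

where $\mathcal E$ is the compression of multiplication by $\mathbf 1_{[0,\rho]}$ to $\mathcal P_d$.

For $d^2y\le1$, Eq. (S5) and Lemma 2 give

$$|L(x,y)|+|K(y,x)|\le C\,\omega(x)\,(d^2y)^k. \tag{S11}$$

For the bound on $K$, first integrate by parts in $K(y,x)=\int_0^1(\vartheta u)(ay)\,\partial_au(ax)\,da$. In particular, for a suitable $c$ in the theorem,

$$\|\mathcal E\|\le\int_0^\rho K(y,y)\frac{dy}y\le C(d^2\rho)^{2k}\le\tfrac12 .$$

The diagonal of the lifetime kernel is now $\langle(1-\mathcal E)^{-1}K(\cdot,x),L(x,\cdot)\rangle$. It differs from $L(x,x)=u(x)^2/2$ by at most

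$$2\,\|\mathcal E^{1/2}K(\cdot,x)\|\,\|\mathcal E^{1/2}L(x,\cdot)\|\le C(d^2\rho)^{2k}\omega(x)^2,$$

where we used (S11). Setting $x=r(t)$ and integrating over $[0,T]$ proves Eq. (11). ∎

### B. Uncoupled oscillators

As $N\to\infty$, $r(t)$ is the modulus of the characteristic function of the natural frequencies. We take $k=1$.

For normal frequencies, $M(x)=\sqrt{2\log(1/x)}$ and Eq. (5) applies. For Lorentzian frequencies, each $r^j=e^{-jt}$ is an exact mode, so $\mu_j=-j$. For uniform frequencies, averaging over the fast oscillation gives

$$xM(x)=\int_0^1\mathbf 1\{|\sin(s/x)|>s\}\,ds\longrightarrow\frac2\pi.$$

Theorem 3 therefore applies with $\alpha=1$ and $t_0=2/\pi$.

It remains to find $D_{1,1}$. By Theorem 3, we may compute it from the signal $r=1/(1+t)$, for which $dm=dx/x^2$. The eigenvalue equation then says that $xp'+\mu p/x$ is orthogonal in $L^2((0,1),dx)$ to all polynomials of degree less than $d$. It is therefore a multiple of $P_d(1-2x)$.

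Thus $\det(B+\mu G)$ is a constant times the determinant of the $d+1$ polynomials $jx^j+\mu x^{j-1}$, $1\le j\le d$, and $P_d(1-2x)$. The functional $x^j\mapsto(-\mu)^j/j!$ annihilates the first $d$ of these. Expanding the determinant along the last one gives

$$\prod_j(1+\mu\tau_j)=\sum_{j=0}^d\frac{(d+j)!}{(d-j)!}\frac{\mu^j}{(j!)^3},$$

which is Bateman's polynomial $Z_d(-\mu)$. Hence $D_{1,1}(z)=\sum_jz^j/(j!)^3$ and $D_{1,1}'(0)=1$. This gives $S_d\sim2d^2/\pi$ for uniform frequencies.
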